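\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\End}{\mathcal E}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\HS}{\mathsf H}
\newcommand{\EE}{\mathbf E}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\tB}{\widetilde B}

\begin{document}

\title{The optimal range of enhanced $A$-infinity obstruction theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We complete the Bousfield--Kan spectral sequence of the space of $A$-infinity structures to the whole right half plane, and we compute all its differentials. Over a $\mathbb Q$-algebra the result is the spectral sequence of the filtered Hochschild complex. Over a general ring we find the optimal range where the two agree, in terms of the smallest non-invertible prime, and we identify the first discrepancy with a Dyer--Lashof--Cohen operation. Muro's partial extension has a natural completion if and only if $2$ is invertible. We also show that, as soon as one leaves the range of his obstruction theory, the extension problem for truncated structures encodes arbitrary polynomial equations.
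\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A \emph{minimal $A$-infinity algebra} over a commutative ring $\Bbbk$ is, after a shift of degrees, a graded module $X$ with operations $m_n\colon X^{\otimes n}\to X$ of degree $-1$, $n\geq2$, whose sum $m$ satisfies $m\{m\}=0$. Such structures are the vertices of the mapping space $\Map(\A_\infty,\End(X))$ from the $A$-infinity operad to the endomorphism operad of $X$. For any DG-operad $\OO$, the space $\Map(\A_\infty,\OO)$ is the limit of the tower $\{\Map(\A_{s+2},\OO)\}_{s\geq0}$. A base point $m$ therefore gives a Bousfield--Kan spectral sequence $E_r^{st}$ \cite[Ch.~IX]{BK}. It only exists for $t\geq s\geq0$, and on the \emph{fringed line} $t=s$ it consists of pointed sets.

Muro \cite{Mur} showed that $E_r^{ss}$ is an abelian group for $s\geq r-1$, and he extended the page $E_r$ to the region $s\geq 2r-3$. For minimal algebras he computed $E_2$ as Hochschild cohomology and proved that $d_2=\pm[\{m_3\},-]$, with one exception: on $E_2^{01}$ there is an additional cup square. He also placed in $E_r^{k-1,k-2}$, for $r\leq\frac{k+1}2$, an obstruction to extending an $A_k$-structure to an $A_{k+1}$-structure after modifying its last $r-1$ operations. Jasso and Muro \cite{JM} carried this theory over to bimodules, again up to the computation of $d_2$. Three questions remain. Can the region missing from each page be filled? What are the higher differentials? Can the bound on $r$ in the obstruction theory be relaxed? We answer all three.

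The answers to the first two depend on
\[p=\text{the smallest prime which is not invertible in }\Bbbk,\]
where $p=\infty$ if $\Bbbk$ is a $\mathbb Q$-algebra. Let $\HS_r^{st}$ be the spectral sequence of the Hochschild complex of $m$, filtered by arity. We construct a natural spectral sequence of abelian groups $\EE_r^{st}$, defined for all $r\geq1$, $s\geq0$ and $t\in\mathbb Z$, in which every page is the homology of the previous one at every spot (Theorem \ref{main}). It contains the Bousfield--Kan groups, i.e.~the terms with $t>s$ or $t=s\geq r-1$, and it agrees with $\HS_r^{st}$ in the following range.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c}
Line & $\EE_r^{st}=\HS_r^{st}$ & Linear range in \cite{Mur}\\ \hline
$t-s\geq2$ & always & always\\
$t-s=1$ & $r\leq(p-1)(s+1)+1$ & $s\geq r-2$\\
$t-s=0$ & $p(r-1)\leq(p-1)(s+1)$ & $s\geq2r-3$\\
$t-s=-1$ & $s\geq2r-p$ & $s\geq 2r-3$\\
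$t-s\leq-2$ & always & $s\geq2r-3$
\end{tabular}
\end{center}
For $p=\infty$ there are no restrictions, so $\EE=\HS$. The three bounds in the middle column are optimal for every prime (Theorem \ref{optimal}). Muro's bounds on the lines $t-s=1$ and $t-s=0$ are their values at $p=2$. On the line $t-s=-1$ his bound goes one step further than ours at $p=2$, and we prove that this step is incompatible with any natural completion. His spectral sequence can thus be naturally completed precisely when $2$ is invertible (Corollary \ref{iff}).

The Bousfield--Kan differentials are induced by the Hochschild differential, except for those that hit the fringed line. We give a formula for these on every page. We then show that $d_r\colon E_r^{s,s+1}\to E_r^{s+r,s+r}$ equals the differential $d_r^{\HS}$ of $\HS$ for $r\leq(p-1)(s+1)$, and that on the next page
\[d_r(x)=d_r^{\HS}(x)-\sum_{i=1}^{p-1}\frac{x^{[i]}\smile x^{[p-i]}}{i!\,(p-i)!},\qquad x^{[1]}=x,\quad x^{[i+1]}=x^{[i]}\{x\}\]
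(Theorem \ref{differentials}). In odd characteristic $p$ the sum is Tourtchine's expression for the Dyer--Lashof--Cohen operation $\zeta_1$ \cite[Theorem 3.1]{Tou}. Muro's cup square is the case $p=2$, $s=0$.

The third question has a negative answer. For $r\geq k-1$ the extension problem is trivial. For every $r$ with $\frac{k+1}2<r\leq k-2$, we show that it is as hard as solving an arbitrary system of polynomial equations (Theorem \ref{universal}). Over $\mathbb R$ no obstruction class compatible with extension of scalars can decide it, and over $\mathbb Z$ no algorithm can.

Several ingredients come from earlier work. In Muro's linear range, the identification with $\HS$ is implicit in his construction. In characteristic zero, the homotopy groups of Maurer--Cartan spaces were computed by Berglund \cite{Ber}, and the exponential that we truncate is that of Dotsenko, Shadrin and Vallette \cite{DSV}, so agreement for $t>s$ is to be expected there. Verstraete \cite{Ver} described the homotopy groups of operadic mapping spaces in any characteristic. That the integration of a derivation is first obstructed at order $p$ goes back to Gerstenhaber \cite{Ger}, and our examples are built on the derivation $d/d\xi$ of $\Bbbk[\xi]/(\xi^p)$. Emprin \cite{Emp} uses $\HS$ to study formality under invertibility hypotheses on factorials, and she shows that formality descent fails in characteristic $2$. Nonlinear equations were found in higher Massey products by Milivojevi\'c \cite{Mil} and by Poirier, Tradler and Wilson \cite{PTW}.

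The first two sections express the spectral sequences in terms of cochains. The third computes the differentials and the fourth constructs $\EE$. The last two contain the optimality results. We use the conventions of \cite{Mur}, with the numbering of its arXiv version. Operads are non-symmetric, differentials have degree $-1$, and $\A_\infty$ is the suspended $A$-infinity operad, whose generators have degree $-1$. A graded operad is a DG-operad with trivial differential.

\section{Background on braces and the Hochschild spectral sequence}\label{background}

Let $\OO$ be a DG-operad and let $L=\prod_{w\geq1}\OO(w+1)$. This is a DG-brace algebra \cite[\S1]{Mur}, with Lie bracket $[x,y]=x\{y\}-(-1)^{|x||y|}y\{x\}$. We say that $\OO(w+1)$ has \emph{weight} $w$. Braces add weights. We write $x_{(w)}$ for the weight $w$ component of $x$, and $F^w=F^wL$ for the product over the weights $\geq w$, so $F^w=L$ for $w\leq1$. If $x\in F^w$ and $dx_{(w)}=0$, then $[x]_w$ denotes the homology class of $x_{(w)}$.

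A \emph{base point} $\A_\infty\to\OO$ is an element $m=m_2+m_3+\cdots\in L_{-1}$ with $dm=m\{m\}$, where $m_n$ has arity $n$. It defines the \emph{Hochschild differential}
\[\partial=d-[m,-]\colon L\longrightarrow L.\]
For $x,y$ of degree $0$ the cup product is $x\smile y=m_2\{x,y\}$. Unless otherwise stated, the indices $s$ and $w$ are related by
\[w=s+1.\]

\begin{defn}
The \emph{Hochschild spectral sequence} is the spectral sequence of the filtered complex $(L,\partial)$. Its first page is $E_1^{st}=H_{t-s-1}\OO(s+2)$, $s\geq0$, $t\in\mathbb Z$. Its terms are $\HS_r^{st}=Z_r^{st}/B_r^{st}$, where
\begin{align*}
Z_r^{st}&=\{[x]_w: x\in F^wL_{t-s-1},\ \partial x\in F^{w+r}\},\\
B_r^{st}&=\{[\partial y]_w: y\in F^{w-r+1}L_{t-s},\ \partial y\in F^w\},
\end{align*}
and $d_r^{\HS}\colon\HS_r^{st}\to\HS_r^{s+r,t+r-1}$ sends $[x]_w$ to $[\partial x]_{w+r}$.
\end{defn}

It is convenient to turn elements of $L$ into operators. Choose an $\OO$-algebra $X$ such that $\OO\to\End(X)$ is injective. The free algebra on a generator of degree $0$ will do, and if $\OO=\End(X)$ we take $X$ itself. Let $T=\bigoplus_{n\geq1}X^{\otimes n}$ be the tensor coalgebra, with projections $\pr_n$ and $\pr=\pr_1$. Each $x\in L$ extends to a coderivation $\hat x$ of $T$, and $\pr\hat x\hat y=x\{y\}$. We have $x\in F^w$ if and only if $\hat x$ lowers tensor length by at least $w$. The coderivation $D=d-\hat m$ satisfies
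\[D^2=0,\qquad [D,\hat x]=\widehat{\partial x}.\]
Each $f\in L_0$ determines a coalgebra automorphism $g$ of $T$ with $\pr g=\pr+f$. Its failure to commute with $D$ is measured by
\begin{equation}\label{curvature}
R(f)=\pr(Dg-gD)=\partial f-\sum_{n\geq2}m\{f,\stackrel{n}{\dots},f\}\in L_{-1}.
\end{equation}

\begin{lem}\label{conjugation}
Let $f$ and $g$ be as above, and put $\delta(a)=g^{-1}ag-a$ for any operator $a$ on $T$.
\begin{enumerate}
\item If $y\in F^N$, then $\delta(\hat y)$ is the coderivation of an element of $F^{N+1}$.
\item We have $\delta(D)=\hat\rho$ with $\rho\in L_{-1}$. If $R(f)\in F^N$, then $\rho\in F^N$ and $\rho_{(N)}=R(f)_{(N)}$ is a cycle for $d$.
\end{enumerate}
\end{lem}

\begin{proof}
Conjugates of coderivations are coderivations. Put $y'=\pr g^{-1}\hat yg$ and $\rho=\pr\delta(D)$. Applying $\pr$ to $g\hat y'=\hat yg$ and to $g\hat\rho=Dg-gD$, we get
\[y'+f\{y'\}=y+\sum_{n\geq1}y\{f,\stackrel n\dots,f\},\qquad \rho+f\{\rho\}=R(f).\]
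These equations determine $y'$ and $\rho$ weight by weight. They show that both lie in $L$ and have the stated leading terms. Finally, $(D+\hat\rho)^2=0$ gives $\partial\rho=-\rho\{\rho\}$, so $d\rho_{(N)}=0$.
\end{proof}

\section{The Bousfield--Kan spectral sequence in terms of cochains}

We write $E_r^{st}$ for the Bousfield--Kan terms and for Muro's extension of them. The groups among these are subquotients of $E_1^{st}$. When we say that two terms \emph{agree}, or are equal, we mean that they have the same cycles and the same boundaries in $E_1^{st}$. We disregard signs of differentials that depend only on $(r,s,t)$, since they do not affect the terms.

Replacing $\partial$ with $R$ in degree $0$, we define
\begin{align*}
\tZ_r^s&=\{[f]_w: f\in F^wL_0,\ R(f)\in F^{w+r}\}\subset E_1^{s,s+1},\\
\tB_r^s&=\{[R(f)]_w: f\in F^{w-r+1}L_0,\ R(f)\in F^w\}\subset E_1^{ss}.
\end{align*}
Both $B_r^{st}$ and $\tB_r^s$ are independent of $r$ for $r\geq s+1$. The following proposition is a translation of results in \cite{Mur}, and it is all the homotopy theory that we need.

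\begin{prop}\label{dictionary}
The sets $\tZ_r^s$ and $\tB_r^s$ are subgroups, and the following hold.
\begin{enumerate}
\item If $t-s\geq2$ or $s\geq2r-3$, then $E_r^{st}=\HS_r^{st}$. All differentials of \cite{Mur} leaving a term with $t-s\neq1$ are induced by $\partial$.
\item $E_r^{s,s+1}=\tZ_r^s/B_r^{s,s+1}$, and $d_r$ sends $[f]_w$ to $[R(f)]_{w+r}$.
\item $E_r^{ss}=Z_r^{ss}/\tB_r^s$ for $s\geq r-1$.
\end{enumerate}
\end{prop}

\begin{proof}
The spectra $F_{a,b}$ of \cite[\S6]{Mur} are defined by complexes of maps into $\OO$ from an operadic module with generators $\bar\mu_{a+3},\dots,\bar\mu_{a+b+2}$ and differential $d\bar\mu=[\mu,\bar\mu]$. Evaluation on the generators identifies this complex with the suspension of $(F^{a+2}L/F^{a+b+2}L,\partial)$. The sequences (4.12) and (4.13) of \cite{Mur} then become the usual descriptions of $\HS_r$ and $d_r^{\HS}$. Hence (1) follows from \cite[Definition 4.11 and Propositions 4.14 and 4.18]{Mur}.

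For $1\leq u\leq v$, let $Y_{u,v}$ be the fiber of $\Map(\A_{v+1},\OO)\to\Map(\A_u,\OO)$. Elements of $\pi_1Y_{u,v}$ are represented by maps from the relative torus $T_{\A_u}\A_{v+1}$ to $\OO$ extending the base point. By the formula for the differential of the torus \cite[(3.8)]{Mur}, these maps are the elements $f=f_{(u)}+\cdots+f_{(v)}\in L_0$ with $R(f)\in F^{v+1}$. The map $\pi_1Y_{u,v}\to\pi_1Y_{u,u}=H_0\OO(u+1)$ sends $f$ to $[f]_u$. By \cite[Corollary 3.9]{Mur}, the connecting homomorphism $\pi_1Y_{u,v}\to\pi_0Y_{v+1,v+1}=H_{-1}\OO(v+2)$ sends $f$ to $\pm[R(f)]_{v+1}$. Adding components of weight $>v$ to $f$ changes neither class.

The cycles of $E_r^{s,s+1}$ are the image of $\pi_1Y_{w,w+r-1}\to\pi_1Y_{w,w}$, and $d_r$ is given by the connecting homomorphism \cite[(4.6) and (4.7)]{Mur}. Its boundaries are the image of the first arrow in \cite[(4.12)]{Mur}, as shown at the end of the proof of \cite[Proposition 4.14]{Mur}. This gives (2).

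For $s\geq r-1$, \cite[Proposition 4.16]{Mur} describes $E_r^{ss}$ as the quotient of $Z_r^{ss}$ by the image of the connecting homomorphism from $\pi_1Y_{u,w-1}$, where $u=\max\{1,w-r+1\}$. This image is $\tB_r^s$, and both are trivial if $u=w$. This gives (3). We have also exhibited $\tZ_r^s$ and $\tB_r^s$ as images of homomorphisms.
\end{proof}

\section{The differentials}

Let $q$ be an integer with $2\leq q\leq p$, so that $(q-1)!$ is invertible in $\Bbbk$. For $\xi\in L_0$ put $\xi^{[i]}=\pr\hat\xi^i$. Then $\xi^{[0]}=\pr$, $\xi^{[1]}=\xi$, and $\xi^{[i+1]}=\xi^{[i]}\{\xi\}$ for $i\geq1$. Define
\[e_q(\xi)=\sum_{i=1}^{q-1}\frac{\xi^{[i]}}{i!},\qquad \zeta_q(\xi)=\sum_{i=1}^{q-1}\frac{\xi^{[i]}\smile\xi^{[q-i]}}{i!\,(q-i)!}.\]
Each component of $e_q(\xi)-\xi$ depends only on components of $\xi$ of lower weight. Therefore $e_q$ is a bijection of $F^vL_0$ which preserves the component of weight $v$. The formula for $\zeta_q$ also makes sense in the homology operad of $\OO$.

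\begin{lem}\label{exponential}
Let $\xi\in F^vL_0$, $v\geq1$, $f=e_q(\xi)$, and $N\leq qv+1$. Then $R(f)\in F^N$ if and only if $\partial\xi\in F^N$. In that case
\[R(f)_{(N)}=\begin{cases}(\partial\xi)_{(N)},&N\leq qv;\\ (\partial\xi)_{(N)}-\zeta_q(\xi_{(v)}),&N=qv+1.\end{cases}\]
\end{lem}

\begin{proof}
We compare the automorphism $g$ defined by $f$ with the operator $P=\sum_{i=0}^{q-1}\hat\xi^i/i!$. Let $\Delta^n\colon T\to T^{\otimes n}$ be the iterated coproduct. Since $\hat\xi$ is a coderivation of degree $0$ and $g$ is a coalgebra map, both $\pr_nP$ and $\pr_ng$ are sums of terms
\[\Big(\frac{\xi^{[i_1]}}{i_1!}\otimes\cdots\otimes\frac{\xi^{[i_n]}}{i_n!}\Big)\Delta^n.\]
For $P$ the sum is over $i_1+\cdots+i_n<q$, and for $g$ it is over $i_1,\dots,i_n<q$. Thus $\pr(g-P)=0$, and $\pr_n(g-P)$ only contains terms with at least $q$ copies of $\xi$. It follows that
\[R(f)=\pr[D,P]-\sum_{n\geq2}m_n\pr_n(g-P).\]
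The $n$-th summand on the right has weight at least $qv+n-1$. Weight $qv+1$ is only reached for $n=2$ and $i_1+i_2=q$, so the sum is congruent to $\zeta_q(\xi_{(v)})$ modulo $F^{qv+2}$. On the other hand,
\[\pr[D,P]=\partial\xi+\sum_{i=2}^{q-1}\frac1{i!}\sum_{a+b=i-1}\pr\hat\xi^a\,\widehat{\partial\xi}\,\hat\xi^b.\]
If $\partial\xi\in F^M$, the double sum lies in $F^{M+1}$. The statement follows by looking at the lowest nonzero component of $\partial\xi$.
\end{proof}

\begin{thm}\label{differentials}
Let $q$ be an integer with $2\leq q\leq p$.
\begin{enumerate}
\item If $r\leq(q-1)(s+1)+1$, then $\tZ_r^s=Z_r^{s,s+1}$.
\item If $s<q$ or $q(r-1)\leq(q-1)(s+1)$, then $\tB_r^s=B_r^{ss}$.
\item If $r\leq(q-1)(s+1)+1$, then the source and the target of $d_r\colon E_r^{s,s+1}\to E_r^{s+r,s+r}$ agree with those of $d_r^{\HS}$, and
\[d_r(x)=\begin{cases}d_r^{\HS}(x),&r\leq(q-1)(s+1);\\ d_r^{\HS}(x)-\zeta_q(x),&r=(q-1)(s+1)+1.\end{cases}\]
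\end{enumerate}
\end{thm}

\begin{proof}
For (1), apply Lemma \ref{exponential} with $v=w$ and $N=w+r\leq qw+1$. For (2), put $v=\max\{1,w-r+1\}$. The hypothesis is equivalent to $w\leq qv$, so the lemma applies with $N=w$.

In (3), the sources agree by (1). The target has weight $w+r\leq qw+1\leq q(w+1)$, and its boundaries come from $F^{w+1}$, so the targets agree by the proof of (2). The formula follows from Proposition \ref{dictionary}(2) and the lemma with $v=w$ and $N=w+r$.
\end{proof}

\begin{rem}
For a graded operad, $d_r^{\HS}$ sends $[x]_w$ to the class of
\[-[m_2,x_{(w+r)}]-[m_3,x_{(w+r-1)}]-\cdots-[m_{r+1},x_{(w)}].\]
For $r=2$ the first summand is a boundary. Taking $q=2$, we recover the formulas of \cite[Theorem 6.5]{Mur}, including $d_2(x)=-[\{m_3\},x]-x\smile x$ on $E_2^{01}$. In characteristic $p$ we have $1/(i!\,(p-i)!)=(-1)^i/i$, which turns $\zeta_p$ into the formula of \cite{Tou}.
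\end{rem}

\section{The completed spectral sequence}

\begin{defn}
A \emph{completion} is a spectral sequence of abelian groups $\EE_r^{st}$, $r\geq1$, $s\geq0$, $t\in\mathbb Z$, with first page $E_1^{st}$ and differentials of bidegree $(r,r-1)$, such that:
\begin{itemize}
\item all differentials are defined, and $\EE_{r+1}$ is the homology of $\EE_r$ everywhere;
\item it is natural for maps of DG-operads preserving the base point;
\item it has the Bousfield--Kan terms for $t>s$ and for $t=s\geq r-1$, and the Bousfield--Kan differentials for $t>s$.
\end{itemize}
\end{defn}

The pointed sets $E_r^{ss}$, $s<r-1$, must be left out of this definition, because they are cut out by nonlinear equations. For example, $E_2^{00}$ is the set of associative products on a graded module \cite[Proposition 6.4]{Mur}.

The obstacle to a completion is on the fringed line. The incoming differentials are given by $R$ and the outgoing ones should be given by $\partial$. We therefore need to know for how long the elements of $\tB_r^s$ survive in $\HS$.

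\begin{lem}\label{logarithm}
If $q$ is an integer with $2\leq q\leq p$, then $\tB_r^s\subset Z_{s+q-1}^{ss}$ for all $r$.
\end{lem}

\begin{proof}
Let $f\in L_0$ with $R(f)\in F^w$, and take $\delta$ as in Lemma \ref{conjugation}. By that lemma, $D_i=\delta^i(D)$ is the coderivation of an element of $F^{w+i-1}L_{-1}$ for $i\geq1$. Consider the truncated logarithm
\[\ell(u)=\sum_{i=1}^{q-1}\frac{(-1)^{i-1}}{i}u^i.\]
Then $\ell(\delta)(D)=\hat x$ for some $x\in F^wL_{-1}$ with $[x]_w=[R(f)]_w$.

The polynomial $\ell(u+v+uv)-\ell(u)-\ell(v)=\sum c_{ij}u^iv^j$ has coefficients in $\mathbb Z[1/(q-1)!]$. It is divisible by $uv$, and the functional equation of the logarithm shows that $c_{ij}=0$ for $i+j<q$. Since conjugation is multiplicative,
\[\delta(ab)=\delta(a)\,b+a\,\delta(b)+\delta(a)\,\delta(b).\]
Applying $\ell(\delta)$ to $D^2=0$, we obtain
\[0=\hat xD+D\hat x+\sum_{\substack{i,j\geq1\\ i+j\geq q}}c_{ij}D_iD_j.\]
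The operator $D_iD_j$ lowers length by at least $2w+i+j-2$. Hence $\partial x\in F^{2w+q-2}$, so $[x]_w\in Z_{w+q-2}^{ss}$.
\end{proof}

\begin{thm}\label{main}
Over any commutative ring there is a completion $\EE$ such that $\EE_r^{st}=\HS_r^{st}$ in the following cases:
\begin{enumerate}
\item[(a)] $|t-s|\geq2$;
\item[(b)] $t-s=1$ and $r\leq(p-1)(s+1)+1$;
\item[(c)] $t-s=0$ and $p(r-1)\leq(p-1)(s+1)$;
\item[(d)] $t-s=-1$ and $s\geq2r-p$.
\end{enumerate}
If $p=\infty$, then $\EE=\HS$, differentials included. If $p>2$, then $\EE$ contains all the groups and differentials of Muro's extension. If $p=2$, the only possible exceptions are the terms $E_r^{2r-3,2r-4}$, $r\geq4$, which are quotients of the corresponding terms of $\EE$.
\end{thm}

\begin{proof}
If $p=\infty$, Proposition \ref{dictionary} and Theorem \ref{differentials}, with $q$ arbitrarily large, show that $\HS$ is a completion and that it contains Muro's extension. Suppose now that $p$ is finite. Put
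\[a(s)=\max\{s+p-2,\,3p-2-s\},\qquad b(s)=\begin{cases}\infty,&s\leq3p-2;\\ \lfloor\frac{s+p}2\rfloor,&s>3p-2.\end{cases}\]
We have
\begin{equation}\label{ab}
r\leq a(s)\iff r+1\leq b(s+r).
\end{equation}
Indeed, both sides hold if $s+r\leq3p-2$, and otherwise both mean $r\leq s+p-2$. Moreover,
\begin{equation}\label{inclusion}
\tB_r^s\subset Z_{a(s)+1}^{ss}\quad\text{for all }r.
\end{equation}
For $s\geq p$ we have $a(s)=s+p-2$, and this is Lemma \ref{logarithm}. For $s<p$ it holds because $\tB_r^s=B_r^{ss}$, by Theorem \ref{differentials}(2).

Define
\[\EE_r^{st}=\begin{cases}
\tZ_r^s/B_r^{st},&t-s=1;\\[2pt]
Z_{\min\{r,a(s)+1\}}^{st}/\tB_r^s,&t-s=0;\\[2pt]
Z_r^{st}/B_{\min\{r,b(s)\}}^{st},&t-s=-1;\\[2pt]
Z_r^{st}/B_r^{st},&\text{otherwise}.
\end{cases}\]
For $t>s$ and for $t=s\geq r-1$ these are the Bousfield--Kan terms, by Proposition \ref{dictionary} and because $a(s)\geq s$. For $t>s$ let $d_r$ be the Bousfield--Kan differential. For $t=s$ and $r>a(s)$ let $d_r=0$. In all other cases let $d_r$ be induced by $\partial$.

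If $s<r$, the boundaries at $(s,t)$ are the same on pages $r$ and $r+1$. It therefore suffices to check that each $d_r$ is well defined, that its kernel is given by the cycles of page $r+1$, and that its image is given by the boundaries of page $r+1$. There are four cases.

For $t>s$ this is a property of the Bousfield--Kan spectral sequence.

For $t=s$ and $r\leq a(s)$, the source is $Z_r^{ss}/\tB_r^s$. By \eqref{ab} the target agrees with $\HS$ on pages $r$ and $r+1$. The map from $Z_r^{ss}$ induced by $\partial$ has image $B_{r+1}/B_r$ and kernel $Z_{r+1}^{ss}$, and this kernel contains $\tB_r^s$ by \eqref{inclusion}.

For $t=s$ and $r>a(s)$, the cycles of the source do not change from page $r$ to page $r+1$. By \eqref{ab}, neither do the boundaries of the target.

For $t<s$, the differential is the projection onto $\HS_r^{st}$ followed by $d_r^{\HS}$.

Thus $\EE$ is a spectral sequence, and it is natural by construction. Statement (a) holds by definition, and (b) is Theorem \ref{differentials}(1). The inequality in (c) implies $r\leq s+1\leq a(s)+1$, so (c) follows from Theorem \ref{differentials}(2). The inequality in (d) implies $r\leq b(s)$.

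It remains to compare with Muro's extension. His terms below the fringed line are the $\HS_r^{st}$ with $s\geq2r-3$. These are covered by (a) and (d), except when $p=2$, $t-s=-1$ and $s=2r-3$. In that case $b(s)=\infty$ if $r\leq3$. His differentials with $t\leq s$ are induced by $\partial$. On the fringed line they are defined for $s\geq r$ or $s\geq2r-3$ \cite[Definition 4.11]{Mur}, and either condition implies $r\leq a(s)$.
\end{proof}

\section{Optimality of the range}

In this section $p$ is finite. Then $\Bbbk$ has a residue field $\kappa$ of characteristic $p$, and we regard operads over $\kappa$ as operads over $\Bbbk$.

We describe our examples in dual form. Let $V$ be a finite-dimensional graded $\kappa$-vector space, $X=V^*$ and $\OO=\End(X)$. Transposition identifies $F^wL$ with the continuous derivations of the completed tensor algebra $\widehat T(V)$ that send $V$ to sums of words of length $\geq w+1$. A minimal $A$-infinity structure becomes a square-zero derivation $D\in L_{-1}$, and $\partial$ becomes $[D,-]$. An element $f\in L_0$ becomes an algebra automorphism $g$ with $g|_V=1+f$, and $R(f)$ becomes $(gD-Dg)|_V$. This dictionary holds up to signs that do not affect the groups of cycles and boundaries.

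\begin{prop}\label{examples}
Let $e\geq1$, $h\geq0$ and $w=s+1=pe+h+1$.
\begin{enumerate}
\item There are a finite-dimensional minimal $A$-infinity algebra over $\kappa$ and an element $f\in F^eL_0$ such that $R(f)\in F^w$ and $[R(f)]_w\notin B_r^{ss}$ for all $r$. If $h=0$, we can take $m=m_2$.
\item There are a finite-dimensional minimal $A$-infinity algebra over $\kappa$ and an element $f\in L_0$ such that $R(f)\in F^w$ and $[R(f)]_w\notin Z_{s+p}^{ss}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $V$ have a basis consisting of $x_0,\dots,x_{p-1}$ in degree $0$, and of $c_i$ and $y_{ij}$ in degree $1$, where $1\leq i,j<p$. Write $\tau=x_0$, and put $x_n=0$ for $n\geq p$. Define
\[Dx_i=0,\qquad Dc_i=x_i\tau-\tau x_i,\qquad Dy_{ij}=\tau^h(x_ix_j-\tau x_{i+j}).\]
Clearly $D^2=0$, and $D$ is quadratic if $h=0$. One may think of $x_i$ as $\tau\xi^i$ with $\xi^p=0$. Imitating the substitution $\xi\mapsto\xi+\tau^e$, we set
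\[g(x_i)=\sum_{a=0}^i\binom ia\tau^{e(i-a)}x_a,\qquad g(c_i)=\sum_{a=1}^i\binom ia\tau^{e(i-a)}c_a\qquad(i<p).\]
Then $g(\tau)=\tau$ and $gDc_i=Dgc_i$.

Let $I$ be the ideal generated by the $Dc_i$ and the $Dy_{ij}$ in the free algebra on the $x_i$. Modulo $I$, the element $\tau$ is central and $\tau^hx_ax_b\equiv\tau^{h+1}x_{a+b}$ for $0\leq a,b<p$. By Vandermonde's identity,
\[\tau^hg(x_i)g(x_j)\equiv\tau^{h+1}\sum_{n<p}\binom{i+j}n\tau^{e(i+j-n)}x_n.\]
If $i+j<p$, the right hand side is $\tau^{h+1}g(x_{i+j})$. If $i+j\geq p$, it is $\tau^wg(x_{i+j-p})$, because $\binom{i+j}n=\binom{i+j-p}n$ in $\kappa$ for $n<p$. Hence $gDy_{ij}\equiv\theta_{ij}$, where
\[\theta_{ij}=\begin{cases}0,&i+j<p;\\ \tau^wg(x_{i+j-p}),&i+j\geq p.\end{cases}\]
The element $gDy_{ij}-Dy_{ij}-\theta_{ij}$ belongs to $I$, and its words have length $\geq h+e+2$. The generators of $I$ are homogeneous of length $2$ or $h+2$. So this element equals $D\eta_{ij}$ for some $\eta_{ij}$ of degree $1$ whose words have length $\geq e+1$. Put $g(y_{ij})=y_{ij}+\eta_{ij}$. The corresponding $f$ lies in $F^eL_0$, and $(gD-Dg)(y_{ij})=\theta_{ij}$. Therefore $R(f)\in F^w$. For $y=y_{1,p-1}$ we have
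\begin{equation}\label{leading}
Dy=\tau^hx_1x_{p-1},\qquad (gD-Dg)(y)=\tau^{w+1}.
\end{equation}

Let $\pi\colon\widehat T(V)\to\kappa[[\tau]]$ be the algebra map that fixes $\tau$ and kills the other generators, and let $J$ be its kernel. Then $\pi D=0$, and $\pi\eta$ vanishes on $J^2$ for every derivation $\eta$. Since $Dy\in J^2$, we get $\pi[D,\eta](y)=0$. By \eqref{leading}, no $\partial\eta$ has the same component of weight $w$ as $R(f)$.

(2) We may take $e=1$, enlarging $h$ so as to keep $w=p+h+1$. Add to the previous example a generator $u$ of degree $1$ and a generator $z$ of degree $2$, with
\[Du=x_{p-1}\tau^{w-1},\qquad Dz=\tau^{p-1}y\,\tau^{w-1}-\tau^{p-1+h}x_1u.\]
Then $D^2z=0$ by \eqref{leading}. Let $g$ fix $u$ and $z$. All words in $Du$ and $Dz$ have length $\geq w$, and $g-1$ increases length. Hence we still have $R(f)\in F^w$.

Extend $\pi$ by killing $u$ and $z$, so that again $\pi D=0$. Let $\theta\in F^wL_{-1}$ be any derivation with the same component of weight $w$ as $R(f)$. We have $\theta(\tau)=0$ for degree reasons, and the second summand of $Dz$ is in $J^2$. Therefore
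\[\pi[D,\theta](z)=\tau^{w+p-2}\,\pi\theta(y)=\pm\tau^{2w+p-1}+\text{higher powers of }\tau.\]
Thus $\partial\theta\notin F^{2w+p-1}$. This means that $[R(f)]_w\notin Z_{w+p-1}^{ss}$.
\end{proof}

Part (2) shows that Lemma \ref{logarithm} is sharp for every $s\geq p$, so $\partial$ cannot induce any of the differentials that we set to zero at $r=a(s)+1$ in this range. The next lemma rules out other natural choices.

\begin{lem}\label{rigidity}
Let $\EE$ be a completion, $s\geq0$ and $j\geq1$. Suppose that, for all based graded operads over $\kappa$, the cycles of $\EE_j^{ss}$ are $Z_j^{ss}$, and $\EE$ agrees with $\HS$ at $(s+j,s+j-1)$ on pages $j$ and $j+1$. Then the cycles of $\EE_{j+1}^{ss}$ are $Z_{j+1}^{ss}$ for all these operads.
\end{lem}

\begin{proof}
The differentials of $\EE_j$ and $\HS_j$ give two natural surjective homomorphisms
\[\phi,\phi^{\HS}\colon Z_j^{ss}\longrightarrow B_{j+1}^{s+j,s+j-1}/B_j^{s+j,s+j-1}.\]
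We must show that they have the same kernel.

Let $\mathcal U$ be the graded $\kappa$-operad generated by the components of two series $m\in L_{-1}$ and $x\in F^wL_{-1}$, subject to $m\{m\}=0$ and $[m,x]\in F^{w+j}$. Put $\iota=x_{(w)}\in Z_j^{ss}(\mathcal U)$. Every element of $Z_j^{ss}$ of a based graded $\kappa$-operad is the image of $\iota$ under a $\kappa$-linear based map from $\mathcal U$.

All generators have degree $-1$, so $\mathcal U(w+1)_{-1}$ is spanned by $\iota$ and $m_{w+1}$. By surjectivity,
\[\phi(\iota)=\phi^{\HS}(c\iota+c'm_{w+1})\]
for some $c,c'\in\kappa$ with $c'm_{w+1}\in Z_j^{ss}$. Applying the endomorphism of $\mathcal U$ that fixes $m$ and kills $x$, we get $\phi^{\HS}(c'm_{w+1})=0$. Hence $\phi(\iota)=c\,\phi^{\HS}(\iota)$, and by naturality $\phi=c\,\phi^{\HS}$ for all based graded $\kappa$-operads. If $c\neq0$, the kernels coincide. If $c=0$, the common target vanishes, since $\phi$ is surjective, and the kernels coincide again.
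\end{proof}

\begin{thm}\label{optimal}
Suppose that $p$ is finite.
\begin{enumerate}
\item If $r>(p-1)(s+1)+1$, there is a finite-dimensional graded algebra over $\kappa$ for which $E_r^{s,s+1}\neq\HS_r^{s,s+1}$. For every $s\geq0$, the correction term $\zeta_p$ in Theorem \ref{differentials}(3) is nonzero for some such algebra.
\item If $s\geq p$ and $p(r-1)>(p-1)(s+1)$, there is a finite-dimensional minimal $A$-infinity algebra over $\kappa$ for which $\tB_r^s\neq B_r^{ss}$. For this algebra, $\EE_r^{ss}\neq\HS_r^{ss}$ in every completion.
\item Let $r\geq2p$. No completion satisfies Theorem \ref{main}(d) and also agrees with $\HS$ on page $r$ at $(2r-p-1,2r-p-2)$.
\end{enumerate}
\end{thm}

The conditions $s\geq p$ and $r\geq2p$ are necessary, by Theorem \ref{differentials}(2) and by the definition of $b(s)$.

\begin{proof}
(1) Take $h=0$ and $e=s+1$ in Proposition \ref{examples}(1), and put $r_0=(p-1)e+1\geq2$. Since $R(f)\in F^{e+r_0}$, the class $[f]_e$ lies in $\tZ_{r_0}^s=Z_{r_0}^{s,s+1}$. As $m=m_2$, the differentials $d_r^{\HS}$ vanish for $r\geq2$, so this class lies in $Z_r^{s,s+1}$ for all $r$. By Theorem \ref{differentials}(3) the target of $d_{r_0}$ agrees with that of $d_{r_0}^{\HS}$, and there
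\[-\zeta_p([f]_e)=d_{r_0}[f]_e=[R(f)]_{pe+1}\neq0.\]
Hence $[f]_e\notin\tZ_r^s$ for $r>r_0$.

(2) Put $e=\max\{1,w-r+1\}$. The hypotheses say that $w>pe$. Proposition \ref{examples}(1) with $h=w-pe-1$ gives an element of $\tB_r^s$ outside $B_r^{ss}$. The boundaries of any completion at $(s,s)$ are $\tB_r^s$. This holds by definition for $r\leq s+1$, and both groups are constant from then on.

(3) Suppose that $\EE$ is such a completion, and put $s=r-p\geq p$. For $1\leq j\leq r-1$, the terms at $(s+j,s+j-1)$ on pages $j$ and $j+1$ lie in the range (d), with one exception: page $j+1$ for $j=r-1$, which is the additional term in the statement. By Lemma \ref{rigidity} and induction on $j$, the cycles of $\EE_r^{ss}$ are $Z_{s+p}^{ss}$ for all based graded $\kappa$-operads. They must contain the boundaries $\tB_r^s=\tB_{s+1}^s$. This contradicts Proposition \ref{examples}(2).
\end{proof}

Theorems \ref{main} and \ref{optimal}(3) together give the following.

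\begin{cor}\label{iff}
Let $\Bbbk$ be a commutative ring.
\begin{enumerate}
\item There is a completion containing all the groups of Muro's extension if and only if $2$ is invertible in $\Bbbk$.
\item There is a completion that agrees with the Hochschild spectral sequence below the fringed line if and only if $\Bbbk$ is a $\mathbb Q$-algebra.
\end{enumerate}
\end{cor}

\section{The range of the obstruction theory}

Let $m=m_2+\cdots+m_k$ be a minimal $A_k$-structure, i.e.~$m\{m\}\in F^k$. We ask for an $A_{k+1}$-structure that keeps $m_2,\dots,m_l$. In the notation of the introduction, $l=k-r+1$. Such a structure is $m+x$ with $x\in F^lL_{-1}$ and
\[m\{m\}+[m,x]+x\{x\}\in F^{k+1}.\]
If $2l>k$, the last summand is irrelevant and the condition is linear in $x$. This is the range of Muro's obstruction \cite[Proposition 5.4]{Mur}. If $l\leq2<k$, we can always take all higher operations to be zero. The following theorem covers all remaining cases.

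\begin{thm}\label{universal}
Let $3\leq l\leq k/2$, and fix a finite system of polynomial equations over $\Bbbk$. There is a minimal $A_k$-algebra $X$, free of finite rank over $\Bbbk$, such that the following are equivalent for every commutative $\Bbbk$-algebra $S$:
\begin{enumerate}
\item the system has a solution in $S$;
\item the operations $m_2,\dots,m_l$ extend to an $S$-linear $A_\infty$-structure on $S\otimes X$;
\item they extend to an $S$-linear $A_{k+1}$-structure on $S\otimes X$.
\end{enumerate}
\end{thm}

\begin{proof}
We first rewrite the system. Introduce an unknown for each monomial of degree $\geq2$, up to the maximal degree that occurs, and one equation expressing it as a product of two earlier unknowns. The original equations become affine. Replace each of them, $\lambda(y)=0$, with the two equations $y_iy_j=0$ and $y_jy_i=\lambda(y)$, for two new unknowns $y_i,y_j$. Solvability is unchanged. The system now has unknowns $y_1,\dots,y_N$ and the form
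\[y_iy_j=\lambda_{ij}(y),\qquad(i,j)\in\Omega\subset\{1,\dots,N\}^2,\]
with each $\lambda_{ij}$ affine.

Consider the matrices $(M_{ij})_{0\leq i,j\leq N}$ with $M_{00}=1$, $M_{i0}=M_{0i}$ for all $i$, and $M_{ij}=\lambda_{ij}(M_{10},\dots,M_{N0})$ for $(i,j)\in\Omega$. They are the matrices $M^0+\sum_{\nu\geq1}\psi_\nu M^\nu$, where the $M^\nu$ are defined over $\Bbbk$ and the parameters $\psi_\nu$ are the unconstrained entries. The system is solvable in $S$ if and only if there are $\psi_\nu,\alpha_j,\beta_i\in S$ with
\begin{equation}\label{rankone}
M_{ij}^0+\sum_{\nu\geq1}\psi_\nu M_{ij}^\nu=\beta_i\alpha_j,\qquad0\leq i,j\leq N.
\end{equation}
Indeed, a solution $y$ gives $\alpha=\beta=(1,y)$. Conversely, \eqref{rankone} forces $\beta_0\alpha_0=1$, so $M_{ij}=M_{i0}M_{0j}$, and $y_i=M_{i0}$ is a solution.

The module $X$ has three kinds of basis elements:
\begin{itemize}
\item \emph{letters} $u_0,\dots,u_N$ of degree $10$, $v_0,\dots,v_N$ of degree $10^2$, and $a_n$ of degree $10^n$ for $3\leq n\leq2k-2$;
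\item \emph{middle} elements $e_2,\dots,e_{k-1}$, $b$, and $c_\nu$ for $\nu\geq1$;
\item \emph{top} elements $z_3,\dots,z_{k-1}$ and $z$.
\end{itemize}
Given $\psi,\alpha,\beta$, we define operations by
\begin{align*}
m_n(a_{n+1},\dots,a_{2n})&=e_n,&&2\leq n\leq k-1,\\
m_2(a_n,e_n)=-m_3(e_{n-1},a_{2n-1},a_{2n})&=z_n,&&3\leq n\leq k-1,\\
m_2(u_i,v_j)&=\textstyle\sum_{\nu\geq1} M_{ij}^\nu c_\nu,\\
m_3(u_i,v_j,e_{k-1})&=M_{ij}^0z,\\
m_k(c_\nu,a_k,\dots,a_{2k-2})&=\psi_\nu z,\\
m_{l+1}(v_j,a_k,\dots,a_{k+l-1})&=\alpha_jb,\\
m_{k-l+1}(u_i,b,a_{k+l},\dots,a_{2k-2})&=-\beta_iz,
\end{align*}
and by zero on all other tuples of basis elements. The middle and top elements are given the degrees that make these operations homogeneous of degree $-1$. These degrees are congruent to $-1$ and $-2$ modulo $10$, respectively. The parameters only occur in arities $>l$, because $k\geq2l$.

A nonzero composite of two operations must apply the first one to letters and feed the resulting middle element into the second. No signs arise, since letters have even degree. So $m\{m\}$ can only be nonzero on the words
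\[W_n=(a_n,\dots,a_{2n}),\quad3\leq n\leq k-1,\qquad W_{ij}=(u_i,v_j,a_k,\dots,a_{2k-2}).\]
On $W_n$ its value is $z_n-z_n=0$. On $W_{ij}$, which has length $k+1$, its value is $(M_{ij}^0+\sum_\nu\psi_\nu M_{ij}^\nu-\beta_i\alpha_j)z$. We take $\psi=\alpha=\beta=0$ to define the $A_k$-algebra $X$. A solution of \eqref{rankone} gives an $A_\infty$-structure with the same operations in arities $\leq l$. Thus (1) implies (2), and (2) obviously implies (3).

Let $m'$ be an $A_{k+1}$-structure as in (3). Distinct sets of powers of $10$ have distinct sums. Hence, for degree reasons, $m'$ vanishes on all consecutive subwords of $W_n$ and $W_{ij}$ except possibly those of the forms
\[(a_{n'+1},\dots,a_{2n'}),\ 2\leq n'\leq k-1,\qquad(u_i,v_j),\qquad(v_j,a_k,\dots,a_{k+l-1}).\]
For the same reason, $m'(a_{n'+1},\dots,a_{2n'})=\epsilon_{n'}e_{n'}$ with $\epsilon_{n'}\in S$, and the last three displayed operations define scalars $\psi_\nu,\alpha_j,\beta_i\in S$ for $m'$.

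Since $l\geq3$, we have $m'_2=m_2$ and $m'_3=m_3$. In particular $\epsilon_2=1$. The only relevant subwords of $W_n$ have $n'=n-1$ or $n'=n$. The equation $m'\{m'\}=0$ on $W_n$ therefore reads $\epsilon_n=\epsilon_{n-1}$, and so $\epsilon_{k-1}=1$. In $W_{ij}$ only $n'=k-1$ occurs, and the equation $m'\{m'\}=0$ on $W_{ij}$ is \eqref{rankone}. Thus (3) implies (1).
\end{proof}

\begin{cor}
Let $\frac{k+1}2<r\leq k-2$, and consider the problem of extending a minimal $A_k$-algebra of finite rank to an $A_{k+1}$-algebra after modifying $m_{k-r+2},\dots,m_k$.
\begin{enumerate}
\item Over $\mathbb R$, solvability is not equivalent to the vanishing of a class in a vector space, if the class and the space are to commute with extension of scalars to $\mathbb C$.
\item Over $\mathbb Z$, solvability is algorithmically undecidable.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), apply Theorem \ref{universal} to $y^2+1=0$. The problem is then solvable over $\mathbb C$ but not over $\mathbb R$, whereas a vector vanishes if and only if its complexification does. For (2), the construction in the theorem is effective, and the solvability of polynomial equations in integers is undecidable \cite{Mat}.
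\end{proof}

\begin{thebibliography}{PTW25}

\bibitem[Ber15]{Ber}
A.~Berglund, \emph{Rational homotopy theory of mapping spaces via Lie theory for $L_\infty$-algebras}, Homology Homotopy Appl. \textbf{17} (2015), no.~2, 343--369.

\bibitem[BK72]{BK}
A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math., vol. 304, Springer, 1972.

\bibitem[DSV16]{DSV}
V.~Dotsenko, S.~Shadrin, and B.~Vallette, \emph{Pre-Lie deformation theory}, Mosc. Math. J. \textbf{16} (2016), no.~3, 505--543.

\bibitem[Emp26]{Emp}
C.~Emprin, \emph{Formality transmission}, arXiv:2610.39767.

\bibitem[Ger64]{Ger}
M.~Gerstenhaber, \emph{On the deformation of rings and algebras}, Ann. of Math. (2) \textbf{79} (1964), 59--103.

\bibitem[JM25]{JM}
G.~Jasso and F.~Muro, \emph{Obstruction theory for $A_\infty$-bimodules}, arXiv:2507.17568.

\bibitem[Mat70]{Mat}
Yu.~V. Matiyasevich, \emph{Enumerable sets are Diophantine}, Soviet Math. Dokl. \textbf{11} (1970), 354--358.

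\bibitem[Mil23]{Mil}
A.~Milivojevi\'c, \emph{On the behavior of Massey products under field extension}, arXiv:2304.10296.

\bibitem[Mur20]{Mur}
F.~Muro, \emph{Enhanced $A_\infty$-obstruction theory}, J. Homotopy Relat. Struct. \textbf{15} (2020), 61--112, arXiv:1510.00312.

\bibitem[PTW25]{PTW}
K.~Poirier, T.~Tradler, and S.~O. Wilson, \emph{Massey products for homotopy inner products}, arXiv:2507.15494.

\bibitem[Tou06]{Tou}
V.~Tourtchine, \emph{Dyer--Lashof--Cohen operations in Hochschild cohomology}, Algebr. Geom. Topol. \textbf{6} (2006), 875--894.

\bibitem[Ver25]{Ver}
M.~Verstraete, \emph{Pre-Lie algebras up to homotopy with divided powers and homotopy of operadic mapping spaces}, arXiv:2507.03632.

\end{thebibliography}

\end{document}
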